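\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\wt}{\widetilde}
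\newcommand{\wh}{\widehat}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cEnd}{\mathcal{E}nd}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Mirror Counts of Exact Curves in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the curves with Newton polygon $\Delta$ through prescribed points of the toric boundary. Graber, Hu and Zaslow proved that the rational ones are as numerous as the genus-zero rulings of a mirror Legendrian link. We extend this to every genus. If the boundary points lie on unit circles, only finitely many of the curves are \emph{exact}, meaning that $\log|x|\,d\arg y-\log|y|\,d\arg x$ has a primitive on the normalization. We prove that the rulings of genus $h$ count the exact curves of genus $h$. A curve whose Legendrian lift is embedded counts once, and in general a curve is weighted by the BPS numbers of its lift. The proof localizes the Euler characteristics of relative Hilbert schemes at the exact curves.
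\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

Let $\Delta\subset\bR^2$ be a convex lattice polygon with $g$ interior lattice points, and let $\bP_\Delta$ be its toric surface. The curves with Newton polygon $\Delta$ and prescribed intersection with the toric boundary form an affine space $B\cong\bC^g$. Its rational members can be counted tropically, following Mikhalkin \cite{Mi}. They can also be counted by the method of Yau--Zaslow \cite{YZ} and Beauville \cite{Be}, as the Euler characteristic of the relative compactified Jacobian $\cM\to B$. This family is the integrable system of Goncharov--Kenyon \cite{GK}, and mirror symmetry identifies it with a moduli space of constructible sheaves on a two-torus \cite{TWZ}. Graber, Hu and Zaslow \cite{GHZ} decomposed that space into pieces indexed by the \emph{rulings} of a Legendrian link. Each ruling has a genus. Their main theorem says that the rulings of genus zero count the rational curves in $B$.

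It is natural to ask which curves the other rulings count. There are finitely many rulings of genus $h$, whereas curves of geometric genus $h$ move in $h$-dimensional families. A hint is given in \cite[Remark 1.2]{GHZ}, where it is suggested, without proof, that rulings are dual to Severi strata and that ruling surfaces should be compared with holomorphic curves by hyper-K\"ahler rotation. We turn this suggestion into an enumerative theorem.

The idea is as follows. On $T=(\bC^*)^2$ put
\[
\varpi=d\log x\wedge d\log y,\qquad \eta=\log|x|\,d\arg y-\log|y|\,d\arg x,
\]
so that $d\eta=\Im\varpi$. With the Liouville form $\eta$, the space $T$ is the cotangent bundle of a two-torus, and holomorphic curves are Lagrangian. Call a curve $C$ \emph{exact} if $\eta$ has a primitive $V$ on the normalization of $C\cap T$. The graph of $V$ is then a Legendrian surface in $T\times\bR$. It defines a partial normalization $\wh C$ of $C$, in which the branches with different values of $V$ have been separated. We call $\wh C$ the \emph{Legendrian lift}.

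Suppose that the boundary points lie on the unit circles of the toric divisors. Then $\eta$ has no residues at infinity, so exactness imposes $2h$ real conditions on a curve of genus $h$. This is the right number to leave a finite set. In genus zero there is no condition.

\begin{example}\label{ex:intro}
The pencil $x+y+x^{-1}y^{-1}+a=0$ has three rational members, at $a^3=-27$. The smooth member at $a=0$ is also exact, since it is the preimage of the line $1+x+y=0$ under an isogeny. The mirror link has three rulings of genus zero and one of genus one. Our theorem implies that no other member is exact.
\end{example}

We compare five integers, defined precisely in Section \ref{sec:count}. For an integral, locally planar curve $C$, write $n_h(C)$ for its BPS numbers. They are the multiplicities of the Severi strata in its versal deformation. If $C$ is smooth, $n_h(C)$ is $1$ when $h$ is the genus of $C$ and $0$ otherwise.
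\begin{itemize}
\item $N^{\mathrm{rul}}_{\Delta,h}$ is the number of rulings of genus $h$.
\item $N^{\mathrm{Sh}}_{\Delta,h}$ comes from the weight filtration on the cohomology of the space of constructible sheaves.
\item $N^{\mathrm{Coh}}_{\Delta,h}$ comes in the same way from the perverse filtration of $\cM\to B$.
\item $N^{\mathrm{Sev}}_{\Delta,h}$ is the integral of $n_h$ over $B$ with respect to Euler characteristic.
\item $N^{\mathrm{ex}}_{\Delta,h}$ is the sum of $n_h(\wh C)$ over the exact curves $C$ in $B$.
\end{itemize}

\medskip
\noindent{\bf Main Theorem.} (See Theorem \ref{thm:main}.) For every $\Delta$ and every generic choice of boundary points on the unit circles, $B$ contains finitely many exact curves, and for all $h\ge0$
\[
N^{\mathrm{rul}}_{\Delta,h}=N^{\mathrm{Sh}}_{\Delta,h}=N^{\mathrm{Coh}}_{\Delta,h}=N^{\mathrm{Sev}}_{\Delta,h}=N^{\mathrm{ex}}_{\Delta,h}.
\]
\medskip

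Genericity is an explicit condition (Definition \ref{def:generic}), and nothing is assumed about the singularities of the curves. At $h=0$ we recover the count of rational curves by rulings in \cite[Theorem 3.1]{GHZ}. At $h=g$ we find that $B$ contains exactly one curve on which $\eta$ has a continuous primitive.

The first equality is \cite[Proposition 6.23]{GHZ}. The third is the Macdonald formula of Maulik--Yun \cite{MY} and Migliorini--Shende \cite{MS}. We prove the other two. The heart of the paper is the last one, which follows from a localization formula for the relative Hilbert schemes of the universal curve $\cC\to B$.

\medskip
\noindent{\bf Theorem.} (See Theorem \ref{thm:loc}.) With $\delta(C)=g-p_a(\wh C)$, we have
\[
\chi(\cC^{[n]})=\sum_{C\text{ exact}}\chi\big(\wh C^{[n-\delta(C)]}\big).
\]
\medskip

To prove it, we build from the periods of $\eta$ a real one-form on $B$ whose pullback to $\cC^{[n]}$ has no zeros away from the exact curves. We then apply the Poincar\'e--Hopf theorem, using o-minimality to control the form at infinity and near arbitrarily singular curves.

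Several ingredients have a history. The term ``exact'' is that of Guilloux--March\'e \cite{GM}, who study these curves and their scarcity in connection with Mahler measure. The relation between periods of $\eta$ and Mahler measure, used in Lemma \ref{lem:infty}, is due to Deninger \cite{Den}. Exactness is the multiplicative analogue of the Boutroux condition \cite{Ber}, and the uniqueness at $h=g$ is in the spirit of Thomas--Yau \cite{TY}. The link between Severi strata and the critical points of $\cM\to B$ comes from \cite{FGS,MS2}. For the use of o-minimality in the study of periods, see \cite{BKT}. The second equality is a numerical identity of $P=W$ type \cite{dCHM}; compare \cite{SY,HLSY,Sc} for Lagrangian fibrations and \cite{Zh} for cluster varieties. Our proof of it combines Mellit's derivation of curious hard Lefschetz from a cell decomposition \cite{Me} with Arinkin's Fourier transform \cite{Ar}, which Maulik--Shen--Yin \cite{MSY} applied to perverse filtrations.

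\begin{remark}
The theorem compares numbers, and we construct no bijection between curves and rulings. We do not know whether all Legendrian lifts are smooth for sufficiently general boundary points, which would make the weights unnecessary. The comparison with refined tropical counts in \cite[Conjecture 6.22]{GHZ} is neither used nor treated here.
\end{remark}

Section \ref{sec:setup} fixes the geometry and states the results we quote. Section \ref{sec:count} defines the counts and states the main theorem. Section \ref{sec:tame} studies periods and proves finiteness, Section \ref{sec:loc} proves the localization formula, and Section \ref{sec:rul} makes the comparison with rulings. Section \ref{sec:ex} contains examples.

\section{Set-up and Background}\label{sec:setup}

\subsection{The linear system}
Let $v_1,\dots,v_\ell\in\bZ^2$ be the primitive segments of $\partial\Delta$, oriented counterclockwise, and write $\bx^m=x^{m_1}y^{m_2}$. A \emph{boundary condition} is a tuple $\xi\in(\bC^*)^\ell$ with $\prod\xi_i=1$. It determines the points $\bx^{v_i}=-\xi_i$ on the toric divisors.

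\begin{definition}\label{def:generic}
We call $\xi$ \emph{generic} if these $\ell$ points are distinct and no proper nonempty subproduct of the $\xi_i$ equals $1$. We call $\xi$ \emph{unitary} if $|\xi_i|=1$ for all $i$.
\end{definition}

The condition on subproducts is that of \cite[\S6.4]{GHZ}. \emph{Throughout, $\xi$ is generic and unitary.}

Let $P_0$ be a Laurent polynomial supported on $\partial\Delta$ whose restriction to each edge is a monomial times the product of the $\bx^{v_i}+\xi_i$ over that edge. It exists because $\prod\xi_i=1$, and it is unique up to scale. For $a\in B=\bC^g$ put
\[
P_a=P_0+\sum_{m\in\mathrm{Int}(\Delta)\cap\bZ^2}a_m\bx^m .
\]
Each $P_a$ is irreducible, since a proper factor would give a proper subproduct equal to $1$.

Let $Y$ be the blow-up of a toric resolution of $\bP_\Delta$ at the $\ell$ boundary points. Let $U\subset Y$ be the complement of the strict transform of the toric boundary. Then $\varpi$ extends to a nowhere vanishing form on $U$, with logarithmic poles at infinity. The closure $C_a$ of $\{P_a=0\}$ in $Y$ lies in $U$. It is integral of arithmetic genus $g$, and it meets each exceptional curve transversally at one smooth point. These curves form a family $\cC\to B$, and the first exceptional curve gives a section $o$. We write $\nu:\wt C\to C$ for the normalization of a curve.

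Contracting $\varpi$ with the normal displacement of $C_a$ identifies $Q\in T_aB$ with the differential $\omega_Q=-\mathrm{Res}(Q\varpi/P_a)$. Thus
\[
T_aB=H^0(C_a,\omega_{C_a}),\qquad T_a^*B=H^1(C_a,\cO).
\]
We will use constantly the subspace of holomorphic differentials on the normalization,
\[
A_a=H^0(\wt C_a,\omega_{\wt C_a})\subset T_aB .
\]

\subsection{Jacobians and Hilbert schemes}
Let $\pi:\cM\to B$ be the relative compactified Jacobian, parametrizing torsion-free sheaves $E$ of rank one and degree zero on the curves $C_a$. It is an open subset of a moduli space of stable sheaves on $Y$, so $T_E\cM=\mathrm{Ext}^1_Y(E,E)$. The algebra $\cEnd(E)$ is the structure sheaf of a partial normalization, which we denote by $C_E$.

Any flat family of sheaves on $Y$ supported in $U$ gives a two-form on its base. One takes the Yoneda product of two Kodaira--Spencer classes, multiplies by $\varpi$ and takes the trace \cite{Mu}, \cite[Chapter 10]{HL}. On $\cM$ this \emph{Mukai form} $\sigma$ is nondegenerate, by Serre duality.

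\begin{lemma}\label{lem:jac}
\begin{enumerate}
\item The spaces $\cM$ and $\cC^{[n]}$ are smooth. For $Z\in\cC^{[n]}$, the germs $(\cC^{[n]},Z)$ and $(\cM,I_Z(no))$ become isomorphic over $B$ after taking products with smooth germs.
\item Up to a nonzero constant, $\sigma$ identifies $\pi^*\phi$, for $\phi\in T^*_aB$, with the image of $\phi$ under the infinitesimal tensor action
\[
H^1(C_a,\cO)\to H^1(C_E,\cO)\hookrightarrow\mathrm{Ext}^1_Y(E,E).
\]
\item At any point of $\cM$ or $\cC^{[n]}$ over $a$, the image of the tangent space in $T_aB$ contains $A_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $H^0(\omega_{C_a})\to H^0(\omega_{C_a}/\nu_*\omega_{\wt C_a})$ is onto, by a dimension count. So $T_aB$ is transverse to the equigeneric ideal, and smoothness follows from \cite{FGS} and \cite[Theorem 8(4)]{MS}. Adding distinct new smooth points to $Z$ multiplies its germ by a smooth germ, and twists $I_Z$ by a line bundle which extends to nearby curves. After enough points are added the Abel--Jacobi map is smooth \cite{AK}. This proves (1).

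For a line bundle on a smooth curve, (2) is the classical fact that $\sigma$ induces Serre duality between the fibre and base directions \cite{Mu}; see also \cite[Appendix C]{GHZ}. Such points are dense, and (2) is an equality of maps of vector bundles, so it holds everywhere. Hence if $\pi^*\phi$ vanishes at $E$, then $\phi$ maps to zero in $H^1(\wt C_a,\cO)$, that is, $\phi$ annihilates $A_a$. With (1), this gives (3).
\end{proof}

\subsection{BPS numbers}
Put $z=q^{1/2}-q^{-1/2}$. For an integral, locally planar projective curve $C$, integers $n_h(C)$ are defined by
\begin{equation}\label{eq:bps}
\sum_{n\ge0}\chi(C^{[n]})\,q^{n+1-p_a(C)}=\sum_h n_h(C)\,z^{2h-2}.
\end{equation}
They vanish unless $g(\wt C)\le h\le p_a(C)$ \cite{PT}. In that range $n_h(C)$ is the multiplicity at $C$ of the closure of the locus of curves of geometric genus $h$ in a versal deformation \cite{Sh}, so it is positive. If the singularities of $C$ are $k$ nodes, then $n_h(C)=\binom{k}{h-g(\wt C)}$.

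\subsection{Rulings}\label{ss:rul}
The mirror of $\cM$ is a moduli space $\cM^{\mathrm{Sh}}$ of constructible sheaves $\cF$ on a two-torus, with singular support on a Legendrian link determined by $\Delta$. Restrict such a sheaf to a vertical line in the universal cover which avoids the crossings of the front. The result is a locally finite sum of sheaves $\bC_I[2]$ with $I$ a bounded open interval and $\bC_I[1]$ with $I$ a bounded closed interval. These intervals are the vertical slices of the eyes of the \emph{ruling} of $\cF$, and they determine it \cite[\S\S6.2--6.3]{GHZ}. The eyes of a ruling $\rho$ glue to a surface. For generic $\xi$ only connected surfaces occur, and we count only such rulings. Write $g(\rho)$ for the genus.

\begin{theorem}[{\cite[Theorem 6.16, Proposition 6.20]{GHZ}}]\label{thm:ghz}
The variety $\cM\cong\cM^{\mathrm{Sh}}$ is the disjoint union of the finitely many subvarieties $\cM^\rho$ of sheaves with ruling $\rho$, and
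\[
\cM^\rho\cong(\bC^*)^{2g(\rho)}\times\bC^{g-g(\rho)} .
\]
\end{theorem}

\section{Counting Exact Spectral Curves}\label{sec:count}

The form $\eta$ is closed on $C_a\cap T$. Its integral around the $i$th boundary point is $\pm2\pi\log|\xi_i|=0$. So integration of $\eta$ over loops defines a class
\[
\lambda_a\in H^1(C_a,\bR).
\]

\begin{definition}\label{def:exact}
The curve $C=C_a$ is \emph{exact} if $\nu^*\lambda_a=0$. We write $\Ex\subset B$ for the set of exact curves. For $C\in\Ex$, let $V$ be a primitive of $\nu^*\eta$. At each singular point of $C$, sort the branches into groups according to the value of $V$. The \emph{Legendrian lift} $\wh C\to C$ is the partial normalization which replaces each singular germ by the disjoint union of its groups. We put $\delta(C)=g-p_a(\wh C)$.
\end{definition}

Locally, $\cO_{\wh C}$ is generated over $\cO_C$ by the idempotents of the groups. The curve $\wh C$ is integral and locally planar. It is smooth precisely when the Legendrian map $(\nu,V)$ to $T\times\bR$ is an embedding.

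Let $W$ be the weight filtration on $H^*(\cM,\bC)$. Let $\sP$ be the perverse filtration of $\pi$, indexed so that $\Gr^{\sP}_k$ is the contribution of ${}^pR^{k+g}\pi_*\bC$. Define
\begin{align*}
\sum_hN^{\mathrm{Sh}}_{\Delta,h}z^{2h}&=\sum_{d,k}(-1)^d\dim\Gr^W_{2k}H^d(\cM^{\mathrm{Sh}})\,q^{k-g},
&N^{\mathrm{Sev}}_{\Delta,h}&=\int_Bn_h(C_a)\,d\chi,\\
\sum_hN^{\mathrm{Coh}}_{\Delta,h}z^{2h}&=\sum_{d,k}(-1)^d\dim\Gr^{\sP}_{k}H^d(\cM)\,q^{k-g},
&N^{\mathrm{ex}}_{\Delta,h}&=\sum_{C\in\Ex}n_h(\wh C).
\end{align*}

\begin{theorem}\label{thm:main}
Let $\Delta$ be any convex lattice polygon, and let $\xi$ be generic and unitary. Then $\Ex$ is finite, and for every $h\geq0$
\[
N^{\mathrm{rul}}_{\Delta,h}=N^{\mathrm{Sh}}_{\Delta,h}=N^{\mathrm{Coh}}_{\Delta,h}=N^{\mathrm{Sev}}_{\Delta,h}=N^{\mathrm{ex}}_{\Delta,h}.
\]
\end{theorem}

\begin{proof}
Finiteness is Proposition \ref{prop:finite}. By Theorem \ref{thm:ghz}, the compactly supported weight polynomial of $\cM$ is $\sum_\rho(q-1)^{2g(\rho)}q^{g-g(\rho)}=q^g\sum_\rho z^{2g(\rho)}$. Poincar\'e duality gives the first equality. The second is Proposition \ref{prop:pw}. Since $\cM$ is smooth, the Macdonald formula \cite{MY}, \cite[Corollary 2]{MS} applies. On Euler characteristics it reads
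\[
\sum_n\chi(\cC^{[n]})\,q^n=(1-q)^{-2}\sum_{d,k}(-1)^d\dim\Gr^{\sP}_kH^d(\cM)\,q^k.
\]
Together with the integral of \eqref{eq:bps} over $B$, this gives
\[
\sum_hN^{\mathrm{Coh}}_{\Delta,h}z^{2h-2}=\sum_n\chi(\cC^{[n]})\,q^{n+1-g}=\sum_hN^{\mathrm{Sev}}_{\Delta,h}z^{2h-2}.
\]
By Theorem \ref{thm:loc} and \eqref{eq:bps} for the curves $\wh C$, the middle series also equals $\sum_hN^{\mathrm{ex}}_{\Delta,h}z^{2h-2}$.
\end{proof}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item There are at most $N^{\mathrm{rul}}_{\Delta,h}$ exact curves of geometric genus $h$. Equality holds for all $h$ if and only if all Legendrian lifts are smooth.
\item There is exactly one $a\in B$ with $\lambda_a=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
An exact curve contributes positively in each genus from $g(\wt C)$ to $p_a(\wh C)$, and nowhere else. If $\wh C$ is smooth, it contributes $1$ in a single genus. This gives (1). Next, $\lambda_a=0$ if and only if $C_a$ is exact with $\delta(C_a)=0$. So (2) is Theorem \ref{thm:loc} for $n=0$.
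\end{proof}

Every rational curve is exact, and a nodal one has $n_0(\wh C)=1$. Unitary boundary conditions are Zariski dense. So the case $h=0$ is the count of rational nodal curves in \cite{GHZ}.

If $g=0$, then $B$ and $\cM$ are points and the statements used above are trivial. We assume $g\ge1$ from now on.

\section{Finiteness via Tame Geometry}\label{sec:tame}

\subsection{Periods}
Let $\cH$ be the first direct image of $\bR$ under $\cC\to B$, a constructible sheaf with stalks $H^1(C_a,\bR)$. We call its sections \emph{flat classes}. Cup product gives a skew pairing $\langle\ ,\ \rangle:\cH\otimes\cH\to\bR$, whose radical at each point is $\ker\nu^*$. For $\gamma\in\cH_a$, put
\[
f_\gamma(a)=\langle\lambda_a,\gamma\rangle,
\]
and let $\phi_\gamma$ be the image of $\gamma$ in $H^1(C_a,\cO)=T_a^*B$.

Every $\gamma\in\cH_a$ is dual to a real cycle $\Gamma$ in the smooth part of $C_a\cap T$. Then $f_\gamma(a)=\int_\Gamma\eta$ and $\phi_\gamma(Q)=\int_\Gamma\omega_Q$. The cycle $\Gamma$ moves to nearby curves, where it represents the flat extension of $\gamma$. Let $\mu_\gamma$ be the integral of $\varpi$ over the tube that it sweeps out. This is a local holomorphic function on $B$, and Stokes' theorem gives
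\begin{equation}\label{eq:periods}
d\mu_\gamma=\phi_\gamma,\qquad df_\gamma=\Im\phi_\gamma .
\end{equation}

Call a real covector at $a\in B$ \emph{admissible} if its restriction to $A_a$ is nonzero. By Lemma \ref{lem:jac}(3), its pullback to $\cC^{[n]}$ vanishes at no point of the fibre.

\begin{lemma}\label{lem:pos}
Let $\gamma,c\in\cH_a$ satisfy $\nu^*\gamma\ne0$ and $\langle c,\gamma\rangle\ge0$. Then $\Im\phi_\gamma+\Re\phi_c$ is admissible.
\end{lemma}

\begin{proof}
Choose $\omega\in A_a$ with $[\Re\omega]=-\nu^*\gamma$. The value of the covector on $\omega$ is
\[
\langle\Im\omega,\gamma\rangle+\langle\Re\omega,c\rangle=\int_{\wt C_a}\Re\omega\wedge\Im\omega+\langle c,\gamma\rangle>0.\qedhere
\]
\end{proof}

\subsection{Definability}
``Definable'' will refer to the o-minimal structure $\bR_{\mathrm{an},\exp}$. We use curve selection, monotonicity and generic triviality as in \cite{DM}. Bounded definable chains have finite volume and satisfy Stokes' theorem, by $C^1$ triangulation \cite{CP}. An \emph{arc} is a definable $C^1$ map $(0,\epsilon)\to B$, and we shrink $\epsilon$ freely.

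By generic smoothness, $B$ has a finite stratification by smooth algebraic subvarieties $S$ over which $\cH$ is locally constant and the $\wt C_a$ form a smooth family. The spaces $A_a$ form an algebraic subbundle of $TB|_S$. For $Q\in T_aS$, the differential $\omega_Q$ is obtained by pulling $\varpi$ back to this smooth family and contracting with a lift of $Q$. It is therefore holomorphic on $\wt C_a$, so $T_aS\subset A_a$. An arc eventually lies in one stratum. Hence
\begin{equation}\label{eq:vel}
\dot a(t)\in A_{a(t)}\quad\text{for every arc and all small }t .
\end{equation}

Choose a finite semialgebraic triangulation of $\bP^g\supset B$ compatible with the strata. The sections of $\cH$ over the open star of a simplex in $B$ are its stalk at any point of that simplex. Choose a basis of each such space of sections, and include the negatives of the basis vectors. We obtain finitely many semialgebraic open sets $O_j\subset B$ with flat classes $\gamma_j$ on them. They span every stalk of $\cH$, and they span the flat classes along any arc. Put
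\[
f_j=f_{\gamma_j}:O_j\to\bR,\qquad O_j^+=\{a\in O_j:f_j(a)>0\}.
\]
A curve is exact if and only if $\lambda_a$ lies in the radical, so
\begin{equation}\label{eq:cover}
B\setminus\Ex=\bigcup_jO_j^+ .
\end{equation}

\begin{lemma}\label{lem:def}
The functions $f_j$ are definable.
\end{lemma}

\begin{proof}
It suffices to restrict $f_j$ to a simplex, contained in a stratum $S$. There it is the imaginary part of a branch of a multivalued holomorphic function $\mu$ on $S$. The derivatives of $\mu$ are periods of algebraic differentials on the smooth family $\wt C_a$. The Gauss--Manin connection has regular singularities and quasi-unipotent local monodromy \cite{De}. So $\mu$ has moderate growth, and its branches span a finite-dimensional space with quasi-unipotent local monodromy. In a chart $s$ of a normal crossing compactification of $S$, it follows that $\mu$ is a finite sum of terms $s^\alpha(\log s)^k\,u(s)$, with $\alpha$ rational and $u$ holomorphic. Such a function is definable on a sector of a smaller polydisc. Finitely many sectors cover $S$, and each meets the simplex in finitely many components.
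\end{proof}

\begin{proposition}\label{prop:finite}
The set $\Ex$ is finite.
\end{proposition}

\begin{proof}
It is definable by \eqref{eq:cover}. If it were infinite, it would contain an arc with nonzero velocity. By \eqref{eq:vel}, the velocity is a holomorphic differential on the normalization. All $f_\gamma$ vanish along the arc, so by \eqref{eq:periods} this differential has real periods. It is therefore zero, a contradiction.
\end{proof}

\subsection{Periods along arcs}
We need to know how the $f_j$ behave at the ends of arcs.

\begin{lemma}\label{lem:limit}
Let $a(t)$ be an arc in $O_j$ tending to $a_0\in B$. Let $c$ be the flat class near $a_0$ with value $\lambda_{a_0}$ at $a_0$. Then $f_j(a(t))$ tends to the constant value of $\langle c,\gamma_j\rangle$ along the arc.
\end{lemma}

\begin{proof}
Fix a compact semialgebraic set in $T$ whose complement in each nearby curve consists of small discs around the boundary points. By generic triviality, $\gamma_j$ is dual to a definable family of cycles $\Gamma_t\subset C_{a(t)}$ in this set. They sweep out a bounded definable two-chain in $(0,\epsilon]\times T$. The boundary of its closure at $t=0$ is a cycle $\Gamma_0$ on $C_{a_0}$. By Stokes' theorem and finiteness of area,
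\[
f_j(a(t))=\int_{\Gamma_t}\eta\longrightarrow\int_{\Gamma_0}\eta=c(\Gamma_0).
\]
Finally $c(\Gamma_0)=c(\Gamma_t)=\langle c,\gamma_j\rangle$, since the two cycles are homologous in a small neighbourhood of $C_{a_0}$.
\end{proof}

\begin{lemma}\label{lem:infty}
The function $F(a)=\max\{f_j(a):a\in O_j\}$ tends to $+\infty$ as $|a|\to\infty$.
\end{lemma}

\begin{proof}
By curve selection it suffices to show that along any arc $a(t)\to\infty$ some flat class $\gamma$ has $f_\gamma$ unbounded. Write $a_m$ for all the coefficients of $P_a$, including the fixed ones. The limits
\[
e_m=\lim_{t\to0}\frac{\log|a_m(t)|}{\log|a(t)|}\in[-\infty,1]
\]
exist. Their maximum is $1$, and $e_m\le0$ on $\partial\Delta$. For small generic $u\in\bR^2$, the quantity $e_m+m\cdot u$ is maximal at a single point $m$, and that point has $e_m=1$. Let $\mathrm{Log}=(\log|x|,\log|y|)$, $u(t)=u\log|a(t)|$ and $K_t=\mathrm{Log}^{-1}(u(t))$. On the real torus $K_t$ we have
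\[
P_{a(t)}=a_m(t)\,\bx^m\,(1+o(1)).
\]

Take a ray from $u(t)$ in a fixed generic direction, and let $\Sigma_t$ be its preimage under $\mathrm{Log}$. The curve misses $\partial\Sigma_t=K_t$. It also misses the far end of $\Sigma_t$, where a vertex monomial dominates and $Q/P_a\to0$ for every $Q\in T_aB$. So intersection with $\Sigma_t$ defines a flat class $\gamma$ near each point of the arc, and these classes agree along the arc. The residue theorem gives
\[
\phi_\gamma(Q)=\pm\frac1{2\pi i}\int_{K_t}\frac{Q}{P_a}\,\varpi ,
\]
first for nearby smooth curves and then by continuity. By \eqref{eq:periods}, $f_\gamma$ equals a constant plus $\pm2\pi$ times the mean of $\log|P_a/\bx^m|$ over $K_t$. Here we use that this mean is unchanged by small motions of the torus, because $P_a/\bx^m$ has a holomorphic logarithm near it. The mean is $\log|a_m(t)|+o(1)$, which is unbounded.
\end{proof}

\section{Computation via Localization}\label{sec:loc}

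\begin{theorem}\label{thm:loc}
For every $n\ge0$,
\[
\chi(\cC^{[n]})=\sum_{C\in\Ex}\chi\big(\wh C^{[n-\delta(C)]}\big),
\]
where a Hilbert scheme of negative length is empty.
\end{theorem}

Write $p:X=\cC^{[n]}\to B$. We first describe a local model at an exact curve.

\subsection{The local model}
Let $C=C_{a_0}$ be exact, and let $N$ be a small ball around $a_0$. Let $c$ be the flat class on $N$ extending $\lambda_{a_0}$, and let $\mu_c$ be a primitive of $\phi_c$. Let $X'\subset p^{-1}(N)$ be the critical locus of the holomorphic function $\mu_c\circ p$.

\begin{lemma}\label{lem:bott}
\begin{enumerate}
\item $X'$ is a complex submanifold of even complex codimension, and the Hessian of $\mu_c\circ p$ is nondegenerate on its normal bundle.
\item If $Z\in X'$ lies over $a$, then $dp(T_ZX')\supset A_a$, and $c$ lies in the radical of $\cH_a$.
\item $X'\cap p^{-1}(a_0)$ is homeomorphic to $\wh C^{[n-\delta(C)]}$.
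\end{enumerate}
\end{lemma}

\begin{proof}
We first work on $\cM$. Choose a neighbourhood $U_0$ of $C$ which deformation retracts onto it, and shrink $N$ so that its curves lie in $U_0$. Then $c$ comes from $H^1(U_0,\bR)$. The compact torus of unitary flat line bundles on $U_0$ acts holomorphically on $\pi^{-1}(N)$ by tensor product, preserving $\pi$. Let $G$ be the closure of the subgroup $\exp(i\bR c)$.

By Lemma \ref{lem:jac}(2), the holomorphic vector field generating this subgroup is $\sigma$-dual to a nonzero multiple of $d(\mu_c\circ\pi)$. So the critical locus of $\mu_c\circ\pi$ is the fixed locus of $G$, which is a submanifold. At a fixed point the linearization $L$ of the vector field is semisimple. Its kernel is the tangent space of the fixed locus, and its image is the moving part. The Hessian is a multiple of $\sigma(L\cdot,\cdot)$, so it is nondegenerate in the normal directions. Its symmetry says that $L$ is infinitesimally symplectic. The nonzero eigenvalues of $L$ thus come in opposite pairs, and the codimension is even. Since $\pi$ is $G$-invariant, $d\pi$ kills the moving part. So $d\pi$ has the same image on the fixed locus as on $\cM$, and that image contains $A_a$.

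Again by Lemma \ref{lem:jac}(2), $E$ is critical if and only if $c$ maps to zero in $H^1(C_E,\cO)$. The map $H^1(C_E,\bR)\to H^1(C_E,\cO)$ is injective. Indeed, a multivalued holomorphic function with real periods has single-valued imaginary part, and so is constant. Thus $E$ is critical if and only if $c$ vanishes on $C_E$. In that case $c$ vanishes on the normalization. Lemma \ref{lem:jac}(1) transfers these statements to $X$, proving (1) and (2).

Over $a_0$, the class $c=\lambda_{a_0}$ vanishes on $C_E$ if and only if $V$ descends to $C_E$. This happens if and only if $\cEnd(E)$ contains the idempotents of Definition \ref{def:exact}. So $Z\in C^{[n]}$ is critical if and only if $I_Z$ is an $\cO_{\wh C}$-module. Such an ideal lies in the conductor $\mathfrak c=\mathcal{H}om(\cO_{\wh C},\cO_C)$. Both curves are Gorenstein, so $\mathfrak c$ is invertible on $\wh C$ and has colength $\delta(C)$ in $\cO_C$. Hence $I'\mapsto\mathfrak cI'$ is a continuous bijection from the compact space $\wh C^{[n-\delta(C)]}$ onto $X'\cap p^{-1}(a_0)$.
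\end{proof}

\subsection{The index calculation}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Let $N\subset B$ be a closed ball and $\alpha$ a real one-form which is admissible at each point of $\partial N$. Extend $p^*\alpha$ from $p^{-1}(\partial N)$ to $p^{-1}(N)$, and let $\mathrm{ind}(N,\alpha)$ be the total Poincar\'e--Hopf index of the extension. It is independent of the extension and invariant under admissible homotopies.

\smallskip
\noindent\emph{Step 1: the one-form.} Choose a smooth partition of unity $(\theta_j)$ subordinate to the cover \eqref{eq:cover}, and put
\[
\alpha=\sum_j\theta_j\,df_j\qquad\text{on }B\setminus\Ex .
\]
At each point $\alpha=\Im\phi_\gamma$, where $\gamma=\sum\theta_j\gamma_j$. We have $\langle\lambda_a,\gamma\rangle=\sum\theta_jf_j>0$, so $\nu^*\gamma\neq0$. By Lemma \ref{lem:pos}, $\alpha$ is admissible everywhere. Different partitions of unity give forms joined by a segment of admissible forms. For a large ball $N_\infty$ and small balls $N_C$ around the exact curves,
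\begin{equation}\label{eq:add}
\mathrm{ind}(N_\infty,\alpha)=\sum_{C\in\Ex}\mathrm{ind}(N_C,\alpha).
\end{equation}

\smallskip
\noindent\emph{Step 2: the index at infinity.} By Lemma \ref{lem:infty}, the definable function $\kappa(r)=\frac12\inf_{|a|=r}F(a)$ tends to $+\infty$. We claim that for large $|a|$, every convex combination of $d|a|^2$ and those $df_j$ with $f_j(a)>\kappa(|a|)$ is admissible.

The set where this fails is definable. If it is unbounded, it contains an arc going to infinity along which the set of relevant indices $j$ is constant. Along this arc $|a|^2$ and the relevant $f_j$ tend to $+\infty$. By monotonicity their derivatives in the outward direction are eventually positive. So every convex combination is nonzero on the velocity, which lies in $A_a$ by \eqref{eq:vel}. This proves the claim.

On a large sphere $|a|=r$, the sets $\{f_j>\kappa(r)\}$ form an open cover, and we may use a partition of unity subordinate to it. The claim then joins $\alpha$ admissibly to $d|a|^2$. By the Poincar\'e--Hopf theorem,
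\[
\mathrm{ind}(N_\infty,\alpha)=\chi(p^{-1}(N_\infty))=\chi(X).
\]

\smallskip
\noindent\emph{Step 3: signs near an exact curve.} Let $C=C_{a_0}$, $c$ and $X'$ be as in Lemma \ref{lem:bott}. We claim that for all $a\ne a_0$ close to $a_0$:
\begin{enumerate}
\item[(i)] if $a\in O_j^+$, then $\langle c,\gamma_j\rangle\ge0$ at $a$;
\item[(ii)] if $c$ lies in the radical of $\cH_a$, then every convex combination of $d|a-a_0|^2$ and those $df_j$ with $a\in O_j^+$ is admissible.
\end{enumerate}
Both conditions are definable, so it is enough to check them along arcs tending to $a_0$. On an arc in $O_j^+$ the positive function $f_j$ tends to $\langle c,\gamma_j\rangle$, by Lemma \ref{lem:limit}. This gives (i). In the situation of (ii) the limit is zero. So each relevant $f_j$, like $|a-a_0|^2$, has positive derivative as the arc leaves $a_0$, and \eqref{eq:vel} gives (ii).

\smallskip
\noindent\emph{Step 4: the index at an exact curve.} By (i) and Lemma \ref{lem:pos}, the form $\alpha+s\,d\Re\mu_c$ is admissible on $\partial N_C$ for all $s\ge0$. So we may compute the index with $s$ large.

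By Lemma \ref{lem:bott}(2), the restriction of $p^*\alpha$ to $X'$ has no zeros over $\partial N_C$. Extend $p^*\alpha$ to a form $\beta$ on $p^{-1}(N_C)$ whose restriction to $X'$ has nondegenerate zeros. In Morse--Bott coordinates along $X'$, the function $\mu_c\circ p$ is a constant plus a sum of squares of the normal coordinates. Hence, as $s\to\infty$, the zeros of $\beta+s\,d\Re(\mu_c\circ p)$ converge to the zeros of $\beta|_{X'}$. By the implicit function theorem exactly one lies near each. The two indices differ by the sign of the determinant of the real normal Hessian. That sign is $(-1)^{\operatorname{codim}_\bC X'}=1$.

Thus $\mathrm{ind}(N_C,\alpha)$ is the index of $p^*\alpha|_{X'}$ on $X'\cap p^{-1}(N_C)$. By (ii) and Lemma \ref{lem:bott}(2), on the boundary this form is joined to the pullback of $d|a-a_0|^2$ by a segment of nowhere vanishing forms. The Poincar\'e--Hopf theorem and Lemma \ref{lem:bott}(3) give, for $N_C$ small,
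\[
\mathrm{ind}(N_C,\alpha)=\chi\big(X'\cap p^{-1}(N_C)\big)=\chi\big(X'\cap p^{-1}(a_0)\big)=\chi\big(\wh C^{[n-\delta(C)]}\big).
\]
Substituting into \eqref{eq:add} completes the proof.
\end{proof}

\section{Comparison via Constructible Sheaves}\label{sec:rul}

It remains to prove the second equality of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:pw}
For all $d$ and $k$, we have $\dim\Gr^W_{2k}H^d(\cM)=\dim\Gr^{\sP}_kH^d(\cM)$.
\end{proposition}

The rulings show that $\sigma$ is a Lefschetz operator for the weights. The Fourier transform turns it into an operator which lowers the perverse filtration. Comparing ranks will give the result.

\subsection{The class of the symplectic form}
Recall that on a smooth variety the two-forms with logarithmic poles at infinity map isomorphically onto $F^2H^2$. Let $\cE$ be a universal sheaf on $\cM\times U$. Its support is proper over $\cM$, so its localized Chern character defines a morphism of mixed Hodge structures
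\[
\psi:H^2(U)\to H^2(\cM),\qquad \psi(\vartheta)=\pr_*\big(\ch_2(\cE)\cup\vartheta\big).
\]
On classes with $\int_{C_a}\vartheta=0$, such as $[\varpi]$, it does not depend on the choice of $\cE$.

\begin{lemma}\label{lem:log}
The form $\sigma$ is logarithmic, and its class is a nonzero multiple of $\psi[\varpi]$.
\end{lemma}

\begin{proof}
Let $S$ parametrize a smooth curve $C_a$ with $g$ distinct points $p_1,\dots,p_g$. The exact sequences
\[
0\to E\to\cO_{C_a}(go)\to\bigoplus_j\cO_{p_j}\to0
\]
define a dominant map $S\to\cM$. Both the Mukai form and the class $\psi[\varpi]$ make sense for any family, and both are additive in exact sequences.

Both vanish for the middle family. For the class this holds because the family comes from $B$. For the form, note that $\cO_{C_a}(go)$ is the cokernel of a varying map between two fixed line bundles on $Y$. Its Kodaira--Spencer classes are degree-one endomorphisms of this two-term complex, and their products are zero.

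For the family $\cO_{p_j}$, the class is $p_j^*[\varpi]$ and the form is a universal nonzero multiple of $p_j^*\varpi$. So the logarithmic form representing $\psi[\varpi]\in F^2H^2(\cM)$ pulls back to $-\sum_jp_j^*\varpi$ on $S$, and so does a nonzero multiple of $\sigma$. The two are therefore equal.
\end{proof}

\subsection{Rulings and the Lefschetz property}

\begin{lemma}\label{lem:chl}
The mixed Hodge structure on $H=H^*(\cM,\bC)$ is of Tate type. If $H_w$ is the summand of type $(w,w)$ in Deligne's splitting, then $\sigma^k:H_{g-k}\to H_{g+k}$ is an isomorphism for all $k\ge0$.
\end{lemma}

\begin{proof}
We first order the rulings. Let $I$ be a bounded open interval on one of the vertical lines of Section \ref{ss:rul}, with endpoints off the front. Among the intervals of $\cF$, the number of open ones containing $I$ is $\dim H^{-2}(I,\cF)$, and the number of closed ones containing $I$ is $\dim H^0_c(I,\cF)$. These numbers are upper semicontinuous in families, and they determine the ruling. Comparing them termwise gives a partial order such that the closure of $\cM^\rho$ meets only pieces $\cM^{\rho'}$ with $\rho'\ge\rho$. So $\cM$ has a filtration by closed subsets whose successive differences are the $\cM^\rho$. The long exact sequences in compactly supported cohomology show that $H$ is of Tate type. In particular $[\sigma]\in F^2H^2$ has type $(2,2)$.

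Consider a piece $\cM^\rho\cong(\bC^*)^{2h}\times\bC^{g-h}$. The restriction of $\sigma$ is logarithmic, so it is the pullback of an invariant form on $(\bC^*)^{2h}$. The piece has codimension $g-h$ and $\sigma$ is nondegenerate, so the kernel of the restriction has dimension at most $g-h$. The invariant form is therefore nondegenerate. Now $H_c^*(\cM^\rho)$ is a shift of $\bigwedge^*\bC^{2h}$, with $\bigwedge^j$ of type $(j+g-h,j+g-h)$. So the asserted isomorphisms hold on $H^*_c(\cM^\rho)$. They pass to $H_c^*(\cM)$ by the five lemma, and to $H$ by Poincar\'e duality.
\end{proof}

\subsection{The Fourier transform}
We use the following results of Arinkin \cite{Ar}; see \cite{MSY} for the relative setting. There is a Poincar\'e sheaf $\cP$ on $\cM\times_B\cM$ which is the kernel of an autoequivalence of the derived category. Let $L$ be a relative line bundle of degree zero on $\cC$, and let $\tau_L$ be the automorphism of $\cM$ given by tensoring with $L$. Then
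\begin{equation}\label{eq:equiv}
(\tau_L\times1)^*\cP\cong\cP\otimes\pr_2^*\cP_L,\qquad
\cP_L^{\pm1}\cong\det R\pr_*(\cE\otimes L)\otimes(\det R\pr_*\cE)^{-1},
\end{equation}
up to line bundles from $B$. These identities hold universally over the relative Jacobian, so they also apply to holomorphic $L$.

Regard $\cP$ as a sheaf on $\cM\times\cM$, and define
\[
\Phi:H\to H,\qquad \Phi(u)=\pr_{2*}\big(\pr_1^*(u\cup\td\,\cM)\cup\ch\,\cP\big).
\]
By Riemann--Roch, $\Phi$ is invertible. It is given by algebraic cycles, so it preserves the grading in which $H^d_w$ has degree $d-2w$.

\begin{lemma}\label{lem:N}
The operator $D=\Phi^{-1}\circ\sigma\circ\Phi$ maps $H^d_w$ to $H^d_{w+1}$ and $\sP_k$ to $\sP_{k-1}$.
\end{lemma}

\begin{proof}
Let $\vartheta\in H^2(U,\bZ)$ have degree zero on the curves. As $U$ is a connected noncompact surface, $H^2(U,\cO^{\mathrm{an}})=0$. So $\vartheta=c_1(L)$ for a holomorphic line bundle $L$ on $U$, which need not be algebraic. Since $H^4(U)=0$, Riemann--Roch gives $c_1(\cP_L)=\pm\psi(\vartheta)$. The biholomorphism $\tau_L$ preserves the Todd class, so \eqref{eq:equiv} yields
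\[
\Phi\circ\tau_L^*\circ\Phi^{-1}=\exp(\mp\psi(\vartheta)).
\]
The relative Jacobian is smooth over $B$ with connected fibres. So, locally on $B$, the map $\tau_L$ is homotopic to the identity through maps over $B$. It therefore acts trivially on the perverse direct images of $\bC$, and $\log\tau_L^*$ maps $\sP_k$ to $\sP_{k-1}$.

The class $[\varpi]$ is a complex linear combination of such classes $\vartheta$. By Lemma \ref{lem:log}, $D$ is a linear combination of the operators $\log\tau_L^*$. So $D$ lowers $\sP$ and preserves $d$. Like $\sigma$, it lowers $d-2w$ by $2$. Hence it raises $w$ by $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pw}]
Each $\sP_k$ is a mixed Hodge substructure \cite{Sa}. Relative hard Lefschetz \cite{BBD}, for an ample class of type $(1,1)$, gives $\Gr^{\sP}_kH_w\cong\Gr^{\sP}_{2g-k}H_{w+g-k}$. Define an increasing filtration of $H$ by
\[
M_j=\bigoplus_w\big(\sP_{w+j}\cap H_w\big).
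\]
Lemma \ref{lem:N} gives $DM_j\subset M_{j-2}$. Relative hard Lefschetz gives
\[
\dim\Gr^M_j=\sum_w\dim\Gr^{\sP}_{2g-w-j}H_{g-j}=\dim H_{g-j}=:b_j,
\]
and $b_j=b_{-j}$ by Lemma \ref{lem:chl}.

Fix $j\geq0$. Since $D$ is conjugate to $\sigma$, Lemma \ref{lem:chl} also computes the rank of $D^j$:
\[
\operatorname{rank}D^j=\sum_{i\ge j}b_i+\sum_{i<-j}b_i=\dim H/M_{j-1}+\dim M_{-j-1}.
\]
This rank is at most $\dim M_{-j-1}$ plus the rank of the induced map $H/M_{j-1}\to H/M_{-j-1}$. So the induced map is injective. Hence $D^j:\Gr^M_j\to\Gr^M_{-j}$ is injective, and therefore bijective. Separating degrees and weights, we obtain
\[
\Gr^{\sP}_{w+j}H^d_w\cong\Gr^{\sP}_wH^d_{w+j}.
\]
Thus $\dim\Gr^{\sP}_kH^d_w$ is symmetric in $k$ and $w$. Summing over $w$ proves the proposition, and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{One interior point}
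Let $g=1$. The map $\cC\to U$ identifies the part of $\cC$ over $T$ with $T$, and the rest consists of $\ell$ sections. So $\chi(\cC)=\ell$, and $\sum_hN^{\mathrm{ex}}_{\Delta,h}z^{2h}=z^2+\ell$. The possible contributions are as follows.
\begin{center}
\begin{tabular}{l|c}
exact curve & $\sum_hn_h(\wh C)z^{2h}$\\ \hline
smooth & $z^2$\\
nodal, with distinct values of $V$ at the node & $1$\\
nodal, with equal values of $V$ at the node & $z^2+1$\\
cuspidal & $z^2+2$
\end{tabular}
\end{center}
Every singular member is rational, hence exact. So the pencil contains at most one cuspidal curve. If it contains one, then none of its smooth members is exact.

\subsection{Unit-edge triangles}
Let $\Delta$ be a triangle with primitive edges. Translation by the compact torus preserves $\eta$ and makes any unitary $\xi$ generic. The trinomial $P_0$ defines the preimage of a line under an isogeny. The line is exact, and an isogeny multiplies $\eta$ by a constant. So $C_0$ is smooth and exact, and it is the curve of Corollary \ref{cor:main}(2). All other exact curves have $\delta\ge1$.

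For $n=1$, Theorem \ref{thm:loc} reads
\[
3=\chi(\cC)=(2-2g)+\#\{C\in\Ex:\delta(C)=1\}.
\]
So exactly $2g+1=2\operatorname{Area}(\Delta)$ exact curves have $\delta=1$. For $g=1$ this completes Example \ref{ex:intro}.

\subsection{Plane quintics}
For $\cO_{\bP^2}(5)$ the rulings are enumerated in \cite[\S6.5]{GHZ}. Theorem \ref{thm:main} turns that enumeration into a count of the exact quintics through fifteen generic unitary boundary points:
\begin{center}
\begin{tabular}{c|ccccccc}
$h$&0&1&2&3&4&5&6\\ \hline
$N^{\mathrm{ex}}_{\Delta,h}$&25875&18165&7050&1750&275&25&1
\end{tabular}
\end{center}
In particular there are at most $53141$ such curves, with equality precisely when all their Legendrian lifts are embedded.

\end{document}
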